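# Locally Optimal Load Balancing in Networked Systems: Band Narrowing Algorithms with Optimal Round Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a network of maximum degree $\Delta$ whose nodes hold at most $L$ units of load each. The nodes must redistribute the load so that neighbors differ by at most one unit, in a number of communication rounds that does not depend on the network size. Feuilloley, Hirvonen, and Suomela posed this problem in 2015. They proved a lower bound of $\Omega(L)$ rounds and gave algorithms that take $O(L^3\log\Delta)$ rounds for divisible load and $O(L^3\Delta^L)$ rounds for indivisible load. We prove that, for divisible load and all $L\ge2$, $\Delta\ge3$, the complexity is

$$\Theta\!\left(\frac{L^2\log\Delta}{\log(L\log\Delta)}\right).$$

The upper bound is attained by a deterministic algorithm, **BN** (band narrowing), which keeps the loads inside a slowly varying band and shrinks the band geometrically. A variant, **BN–D** (discrete band narrowing), handles indivisible load at an additive cost that depends only on $\Delta$. The lower bound also holds for randomized algorithms. Hence, for every fixed $\Delta\ge3$, both problems have complexity $\Theta(L^2/\log L)$.

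**Keywords:** Distributed algorithm, load balancing, LOCAL model, fractional matching, lower bound

## I. Introduction

Many networked systems need to even out a resource, such as jobs, stored data, or energy, without a coordinator. Making all loads nearly equal is a global task, and it can take time proportional to the network diameter. A weaker goal is an equilibrium in which no unit of load gains by crossing a single link. Such an equilibrium can be computed locally, and this paper determines how far the nodes must look.

Formally, each node $v$ of a graph $G=(V,E)$ has an input load $x(v)\in\{0,\dots,L\}$. The nodes must find a flow $F(u,v)=-F(v,u)$ on the edges and output loads $y(v)$ such that

$$
\begin{aligned}
&y(v)=x(v)+\sum_{u:\{u,v\}\in E}F(u,v), && v\in V,\\
&0\le y(v)\le L, && v\in V,\\
&|y(u)-y(v)|\le 1, && \{u,v\}\in E.
\end{aligned}
\tag{1}
$$

This is the *locally optimal load balancing* problem of [1]. In the *fractional* problem $y$ is real, and in the *discrete* problem it is integer. Both take $\Theta(L)$ rounds on paths and cycles. Reference [1] asks for the running time on arbitrary graphs, and leaves open whether the discrete problem has an efficient algorithm there.

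Throughout, logarithms are to base 2, and

$$\Phi(L,\Delta):=\frac{L^2\log\Delta}{\log(L\log\Delta)}.$$

We solve the fractional problem in $O(\Phi)$ rounds (Theorem 3) and the discrete problem in $O(\Phi)+\Delta^{O(\Delta)}$ rounds (Theorem 7). We show that both need $\Omega(\Phi)$ rounds (Theorem 9). This settles the fractional problem in both parameters, and the discrete problem for every fixed degree bound. We do not determine how the complexity of the discrete problem depends on $\Delta$.

**Comparison with existing work.** Three features distinguish the results in this area. The *goal* is either global or local balance. The *load* is divisible or indivisible. The *algorithms* considered are either arbitrary or belong to a restricted family. Work on global balance, e.g., [2], gives running times that depend on the spectral gap and the size of the network. Stable orientations, e.g., [3], are local equilibria in which each unit of load is tied to one edge. For problem (1), the closest work is [1], and the table lists the best bounds known to us for $\Delta\ge3$.

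| | Reference [1] | This paper |
|---|---|---|
| Fractional, upper bound | $O(L^3\log\Delta)$ | $O(\Phi)$ |
| Discrete, upper bound | $O(L^3\Delta^L)$ | $O(\Phi)+\Delta^{O(\Delta)}$ |
| Lower bound, arbitrary algorithms | $\Omega(L)$ | $\Omega(\Phi)$ |

(Reference [1] states its fractional bound as $\mathrm{poly}(L,\Delta)$. The entry above is the product of the factors in its analysis.)

**Algorithms.** The algorithms in [1] process the $L$ load levels one at a time. At each level they match surplus to free space within distance $L$, using [4] for divisible load and the proposal algorithm of [5] for indivisible load. We also match distant nodes, but in $O(\log L)$ phases whose costs decrease geometrically. Our matching routine adapts the bidding scheme of Ben-Basat, Even, Kawarabayashi, and Schwartzman [6]; see also [7]. The new ingredients are the band, and a discount on long walks that allows rounding without producing loads outside $[0,L]$.

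**Lower bounds.** Reference [1] proves stronger bounds than $\Omega(L)$ only for restricted families, such as algorithms that balance along one matching per round. Our bound has no such restriction. It uses a version of the cluster graphs of Kuhn, Moscibroda, and Wattenhofer [8], [9]. We replace their nodes by deep trees that act as reservoirs, as trees do in [1, Theorem 3]. The resulting graph has small degree, and each hop of the cluster graph costs $\Omega(L)$ rounds.

**Paper organization.** Section II gives the model. Section III describes **BN**, and Section IV analyzes it. Section V treats the variant **BN–D**. Section VI proves the lower bound, and Section VII concludes. The Appendix constructs the cluster graphs.

## II. Problem model

**Network model.** The graph $G$ is finite, simple, and undirected, with $n$ nodes. A *walk* $P=(v_0,\dots,v_m)$ is a sequence of nodes in which consecutive nodes are adjacent. Its length is $|P|=m$, and its *ends* are $v_0$ and $v_m$. At most $\Delta^m$ walks of length $m$ start at a given node, and at most $\Delta^m$ finish there.

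*Assumption 1:* The integers $L\ge2$ and $\Delta\ge3$ are known to all nodes. All degrees are at most $\Delta$, and $x(v)\in\{0,\dots,L\}$ for all $v$.

**Communication model.** We use the LOCAL model [10]. In each synchronous round, a node may send a message of any size to each neighbor. After $T$ rounds, node $v$ outputs $y(v)$ and the flows on its edges. As in [1], $T$ may depend on $L$ and $\Delta$ but not on $n$. The output of $v$ is a function of its *view*, i.e., the nodes within distance $T$, with their inputs, degrees, labels, and random bits, and the edges among them.

Our algorithms are deterministic and need only port numbers. A walk is specified by its sequence of ports, so in $O(r)$ rounds messages can be exchanged along all walks of length at most $r$. Our lower bound allows unique identifiers, knowledge of $n$, and randomness.

**Bands.** Both algorithms maintain the following structure.

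*Definition 2 (Band):* Let $y$ be the current load vector. A *band* of *width* $w$ and *slope* $s$ is a function $\ell:V\to\mathbb R$ such that

$$0\le \ell(v)\le y(v)\le \ell(v)+w\le L\quad (v\in V),\qquad |\ell(u)-\ell(v)|\le s\quad(\{u,v\}\in E).$$

We call $z(v):=y(v)-\ell(v)\in[0,w]$ the *offset* of $v$. For $0<\delta\le w/2$ and an integer $r\ge1$, the loads are *$(\delta,r)$-separated* if no walk of length at most $r$ joins a node with offset above $w-\delta$ to a node with offset below $\delta$.

Initially, $\ell\equiv0$ is a band of width $L$ and slope $0$. In any band, adjacent loads differ by at most $w+s$.

## III. BN algorithm (band narrowing)

**BN** works in phases. Each phase moves load until the loads are separated, and then trades width for a small increase in slope. Subsection III-A gives the band update, and Subsection III-B gives the inner routine that decides how load moves.

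### A. Updating the band

Suppose that the loads are $(\delta,r)$-separated, and let $Z$ be the set of nodes with offset below $\delta$. Each node computes, in $r$ rounds,

$$\ell'(v)=\ell(v)+\delta\,\min\left\{1,\ \frac{\mathrm{dist}(v,Z)}{r}\right\},\tag{2}$$

where $\mathrm{dist}(v,\emptyset)=\infty$. This update moves no load.

### B. Moving the load: W–BID (walk bidding) algorithm

Let $A$ and $B$ be disjoint sets of *senders* and *receivers*. Let $\mathcal P$ be the set of walks of length at most $r$ that start in $A$ and finish in $B$. W–BID computes weights $p(P)\ge0$, $P\in\mathcal P$. For $v\in A\cup B$, we write $p[v]$ for the total weight of the walks that have $v$ as an end. Put $\theta:=1/(2\Delta^2)$.

**Algorithm 1: W–BID, with integer parameters $r\ge1$ and $K\ge2$**

1. For each $P\in\mathcal P$, set $p(P)=0$ and set the *bid* $b(P)=\theta^{|P|}$.
2. Repeat $I:=2K+\lfloor r\log(1/\theta)/\log K\rfloor+1$ times:
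   - (a) Call a node $v\in A\cup B$ *active* if $p[v]<1/2$, and call a walk *live* if both its ends are active. Let $b[v]$ be the sum of the bids of the live walks that have $v$ as an end. Call $v$ *calm* if $b[v]\le1/(2K)$.
   - (b) For each live walk $P$, add $b(P)$ to $p(P)$.
   - (c) For each live walk $P$ whose ends are both calm, multiply $b(P)$ by $K$.

Each iteration takes $O(r)$ rounds. The total number of rounds is therefore

$$O\!\left(r\Big(K+\frac{r\log\Delta}{\log K}\Big)\right).\tag{3}$$

For phases $j=0,1,\dots$, define

$$w_j=L\,(11/12)^j,\qquad r_j=\big\lceil 8\sqrt{Lw_j}\,\big\rceil.\tag{4}$$

**Algorithm 2: BN**

1. Set $y=x$, $\ell\equiv0$, and $j=0$.
2. While $w_j>3/4$:
   - (a) Set $A=\{v:z(v)>2w_j/3\}$ and $B=\{v:z(v)<w_j/3\}$.
   - (b) Run W–BID with $r=r_j$ and $K=\lceil\sqrt{r_j\log\Delta}\,\rceil$.
   - (c) Ship $(w_j/3)\,p(P)$ units of load along each walk $P\in\mathcal P$.
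   - (d) Apply (2) with $\delta=w_j/12$ and $r=r_j$, and increase $j$ by one.
3. Output $y$ and the accumulated flow.

## IV. Analysis of the BN algorithm

**Statement of the result.**

*Theorem 3:* Under Assumption 1, **BN** solves the fractional problem (1) in $O(\Phi(L,\Delta))$ rounds.

**Auxiliary Lemmas.** The first Lemma describes the band update.

*Lemma 4:* Let $\ell$ be a band of width $w$ and slope $s$, and let the loads be $(\delta,r)$-separated. Then $\ell'$ in (2) is a band of width $w-\delta$ and slope $s+\delta/r$.

*Proof:* Write $\ell'=\ell+\delta g$. The function $g$ takes values in $[0,1]$ and changes by at most $1/r$ along an edge. This gives the slope, and also $\ell'\ge0$ and $\ell'+(w-\delta)\le L$. It remains to check that $z(v)-\delta g(v)\in[0,w-\delta]$.

- If $z(v)<\delta$, then $g(v)=0$, and the claim follows from $\delta\le w-\delta$.
- If $z(v)>w-\delta$, then $g(v)=1$ by separation, and $z(v)-\delta\in(w-2\delta,\,w-\delta]$.
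- If $\delta\le z(v)\le w-\delta$, the claim holds for every value of $g(v)\in[0,1]$. ∎

Call a node $v\in A\cup B$ *light* if $p[v]\le1/(2K)$ when W–BID ends. Part 3 of the next Lemma says that little weight passes through a light node. It is needed only in Section V.

*Lemma 5:* The output of W–BID has the following properties.

1. $p[v]\le1$ for all $v\in A\cup B$.
2. Every walk in $\mathcal P$ has an end $v$ with $p[v]\ge1/2$.
3. If $v$ is light, then $\sum_{(P,i)}p(P)\le p[v]/\Delta$. The sum is over all walks $P=(v_0,\dots,v_m)\in\mathcal P$ and positions $0<i<m$ with $v_i=v$.

*Proof:* We use the estimate

$$\sum_{m\ge1}(\theta\Delta)^m=\frac1{2\Delta-1}\le\frac1\Delta.\tag{5}$$

*Part 1.* We claim that $b[v]\le1/2$ at all times. Initially this follows from (5). If $v$ is calm, step (c) leaves its bids with sum at most $K/(2K)=1/2$. If $v$ is not calm, none of its bids changes. The set of live walks only shrinks, so the claim follows. Now $p[v]$ grows only while it is below $1/2$, and by at most $1/2$ per iteration.

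*Part 2.* Consider the iterations in which a given walk $P$ is live. If an end $v$ is not calm in such an iteration, then $p[v]$ grows by more than $1/(2K)$. This happens at most $K$ times for each end. In every other such iteration, $b(P)$ is multiplied by $K$. The bid starts at no less than $\theta^r$ and never exceeds $1/2$, so this happens at most $r\log(1/\theta)/\log K$ times. Thus $P$ is live in fewer than $I$ iterations, and one of its ends is inactive at termination.

*Part 3.* Let $v\in B$ be light. Then $v$ is always active. It is also always calm, because each iteration adds $b[v]$ to $p[v]$.

Take $(P,i)$ as in the statement, and let $Q=(v_0,\dots,v_i)$, which belongs to $\mathcal P$. Whenever $P$ is live, $v_0$ is active, so $Q$ is live. Whenever $b(P)$ is multiplied, $v_0$ is also calm, so $b(Q)$ is multiplied. Hence $b(P)\le\theta^{m-i}b(Q)$ at all times, and $p(P)\le\theta^{m-i}p(Q)$.

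A walk $Q$ has at most $\Delta^{m-i}$ extensions by $m-i$ steps. Summing over all $Q$ that finish at $v$ and using (5) gives the claim. For $v\in A$, use the suffix $(v_i,\dots,v_m)$ in place of $Q$. ∎

*Lemma 6:* Let $\ell$ be a band of width $w$, with $A=\{z>2w/3\}$ and $B=\{z<w/3\}$. Run W–BID with any parameters $r$ and $K$, and ship $(w/3)p(P)$ units along each $P\in\mathcal P$. The new offsets $\tilde z$ satisfy

$$
\begin{aligned}
\tfrac w3\le\ &\tilde z(v)\le w-\tfrac w3\,p[v], && v\in A,\\
\tfrac w3\,p[v]\le\ &\tilde z(v)\le\tfrac{2w}3, && v\in B,\\
\tfrac w3\le\ &\tilde z(v)\le\tfrac{2w}3, && v\notin A\cup B.
\end{aligned}
\tag{6}
$$

In particular, $\ell$ is still a band of width $w$. Moreover, the new loads are $(w/6,r)$-separated.

*Proof:* Shipping along a walk changes the loads only at its ends. A sender loses $(w/3)p[v]$ and a receiver gains $(w/3)p[v]$, so (6) follows from Lemma 5.1.

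By (6), a node with $\tilde z>5w/6$ is a sender with $p[v]<1/2$, and a node with $\tilde z<w/6$ is a receiver with $p[v]<1/2$. By Lemma 5.2, no walk of length at most $r$ joins two such nodes. ∎

**Proof of Theorem 3.** Loads that are $(w/6,r)$-separated are also $(w/12,r)$-separated. By Lemmas 4 and 6, phase $j$ turns a band of width $w_j$ into a band of width $w_{j+1}$. Since $1-\sqrt{11/12}\ge1/24$, the slope never exceeds

$$\sum_{j\ge0}\frac{w_j}{12\,r_j}\le\frac1{96}\sum_{j\ge0}\Big(\frac{11}{12}\Big)^{j/2}\le\frac14.\tag{7}$$

At termination the width is at most $3/4$, so adjacent loads differ by at most $1$. The band keeps all loads in $[0,L]$, and loads change only through flows on edges. Thus (1) holds.

For the running time, put $t_j=r_j\log\Delta$. Every executed phase has $w_j>3/4$. Hence $\sqrt L\le r_j\le9\sqrt{Lw_j}$, and $\log t_j\ge\frac12\log(L\log\Delta)$. By (3), with $K=\lceil\sqrt{t_j}\,\rceil$, phase $j$ takes

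$$O\!\left(\frac{r_jt_j}{\log t_j}\right)=O\!\left(\frac{L\,w_j\log\Delta}{\log(L\log\Delta)}\right)$$

rounds. Since $\sum_jw_j\le12L$, the total is $O(\Phi)$. ∎

## V. Variant to BN: BN–D (discrete band narrowing) algorithm

**BN–D** keeps all loads and flows integer, while the band $\ell$ remains real. While the band is wide, it rounds the flows of **BN**. When the band is narrow, it moves single units.

*Theorem 7:* Under Assumption 1, **BN–D** solves the discrete problem (1) in $O(\Phi(L,\Delta))+\Delta^{O(\Delta)}$ rounds.

### A. Wide bands: Rounding the flow

While $w_j\ge12\Delta$, we run phase $j$ of **BN** with two changes. Write $w=w_j$. First, W–BID uses

$$K=K_j:=\big\lfloor\sqrt{w/(3\Delta)}\big\rfloor.$$

Then $K\ge2$ and $6K\Delta\le\sqrt{12\Delta w}\le w$. So $\eta:=w/(6K)$ satisfies

$$\Delta\le\eta\le w/12.\tag{8}$$

Second, we round the shipment. Let $\varphi(u,v)\ge0$ be the total amount that step (c) of **BN** would send across the edge $\{u,v\}$ in the direction from $u$ to $v$. The two directions are counted separately. We send instead

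$$
\hat\varphi(u,v)=
\begin{cases}
0, & \text{if $u$ is a light receiver or $v$ is a light sender,}\\
\lfloor\varphi(u,v)\rfloor, & \text{otherwise.}
\end{cases}
\tag{9}
$$

The first case protects nodes that are too close to the boundary of the band to absorb a rounding error.

*Lemma 8:* After the shipment (9), $\ell$ is still a band of width $w$, and the loads are $(w/12,r_j)$-separated.

*Proof:* No walk of $\mathcal P$ starts at a receiver. By Lemma 5.3, the total $\varphi$-flow leaving a light receiver $v$ is therefore at most $(w/3)p[v]/\Delta\le\eta/\Delta$. The same bound holds for the total flow entering a light sender. Since $1\le\eta/\Delta$ by (8), in both cases of (9) we have

$$0\le\varphi(u,v)-\hat\varphi(u,v)\le\eta/\Delta.$$

Thus rounding lowers the inflow of each node by at most $\eta$, and lowers its outflow by at most $\eta$. Let $\hat z$ be the offsets after (9), and let $\tilde z$ be the offsets in Lemma 6. Then

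$$|\hat z(v)-\tilde z(v)|\le\eta\le w/12,\qquad v\in V.\tag{10}$$

We check that $\hat z(v)\ge0$.

- If $v\notin B$, this follows from (6) and (10).
- If $v\in B$ is not light, then $\tilde z(v)\ge(w/3)p[v]>\eta$, and (10) applies.
- If $v\in B$ is light, it sends nothing, so $\hat z(v)\ge z(v)\ge0$.

The symmetric argument, with $A$ in place of $B$, gives $\hat z(v)\le w$.

Finally, by (10), $\hat z>11w/12$ implies $\tilde z>5w/6$, and $\hat z<w/12$ implies $\tilde z<w/6$. Separation follows from Lemma 6. ∎

By Lemmas 4 and 8 and eqn. (7), these phases end with a band of width less than $12\Delta$ and slope at most $1/4$.

### B. Narrow bands: Moving single units

Set $r=48\Delta$. While the width $w$ is at least $3/2$, we perform the following phase.

1. Put $\delta=\min\{1,(w-1)/2\}$, $A=\{z>w-\delta\}$, and $B=\{z<\delta\}$.
2. Compute a maximal matching in the bipartite multigraph on $A\cup B$ whose edges are the walks in $\mathcal P$.
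3. Ship one unit along each matched walk, and then apply (2).

For step 2 we use the proposal algorithm [5]. Each unmatched sender proposes along its walks, one at a time, and each unmatched receiver accepts one of the proposals that it gets. A sender has at most $2\Delta^r$ walks, so this takes $O(r\Delta^r)$ rounds.

Since $\delta\le1$ and $2\delta\le w-1$, every matched node has its new offset in $[\delta,w-\delta]$. By maximality, no walk of length at most $r$ joins an unmatched sender to an unmatched receiver. So the loads are $(\delta,r)$-separated, and Lemma 4 reduces the width by $\delta$.

**Proof of Theorem 7.** Each narrow phase has $\delta\ge1/4$, and these values sum to less than $12\Delta$. There are thus at most $48\Delta$ narrow phases. Together they take $\Delta^{O(\Delta)}$ rounds and add at most $12\Delta/r=1/4$ to the slope.

The final band has width less than $3/2$ and slope at most $1/2$. Adjacent loads are integers that differ by less than $2$, hence by at most $1$. So (1) holds.

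By (3), the wide phases take

$$O\!\left(\sum_j\sqrt L\,w_j+\sum_j\frac{L\,w_j\log\Delta}{\log K_j}\right)\tag{11}$$

rounds. If $L<\Delta^4$, this is $\Delta^{O(1)}$.

Suppose that $L\ge\Delta^4$, so that $\log(L\log\Delta)=\Theta(\log L)$. The first sum in (11) is $O(L^{3/2})$. In the second sum, the phases with $w_j<\sqrt L$ contribute $O(L^{3/2}\log\Delta)$. Both quantities are $O(\Phi)$. The remaining phases have $w_j/(3\Delta)\ge L^{1/4}/3$ and $K_j\ge2$. Hence $\log K_j=\Omega(\log L)$, and they contribute $O(L^2\log\Delta/\log L)=O(\Phi)$. ∎

## VI. Lower bound

**Statement of the result.**

*Theorem 9:* There is an absolute constant $c>0$ with the following property. Let $L\ge2$ and $\Delta\ge3$. Suppose that a randomized $T$-round algorithm solves the fractional problem (1), with probability at least $9/10$, on every connected instance that satisfies Assumption 1. Then $T\ge c\,\Phi(L,\Delta)$.

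A discrete solution is also a fractional one, so the bound holds for both problems.

**Auxiliary Lemma.** We use the following version of the construction in [8], [9]. A full proof is in the Appendix.

*Lemma 10:* Let $k\ge1$ and $\beta=101(k+1)$. There is a finite connected bipartite graph $H$ with sides $V_0$ and $V_1$, maximum degree at most $2\beta^{k+1}$, and girth greater than $2k+1$, together with nonempty sets $C\subseteq V_0$ and $C'\subseteq V_1$, such that:

1. At most $|C|/100$ nodes of $H$ lie outside $C$.
2. Each node of $C$ has exactly one neighbor in $C'$, and each node of $C'$ has exactly $\beta$ neighbors in $C$.
3. For all $u\in C$ and $v\in C'$, the balls of radius $k$ around $u$ and $v$ are isomorphic as rooted trees.

The idea is as follows. If only $V_1$ is loaded, there is little load in total, so the nodes of $C$ must stay low. If only $V_0$ is loaded, the nodes of $C$ must stay high, and so their neighbors in $C'$ must rise. But $C'$ in the second instance looks like $C$ in the first.

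**Proof of Theorem 9.**

*Parameters.* Zero rounds never suffice. On a single edge, the inputs $(0,0)$ and $(L,L)$ force the outputs $(0,0)$ and $(L,L)$. A zero-round algorithm therefore outputs $(L,0)$ on input $(L,0)$ with probability at least $8/10$, and this violates (1). Since $\Phi$ is bounded when $L\log\Delta$ is bounded, we may assume that $L\log\Delta$ exceeds a large constant.

Let $h=\lfloor L/20\rfloor$. Put $D=(\Delta-1)^h$ if $h\ge1$, and $D=\Delta$ if $h=0$. In both cases $\log D=\Theta(L\log\Delta)$. Let $k$ be the largest integer with $2\,(101(k+1))^{k+1}\le D$. Then $k\ge1$ and $k=\Omega(\log D/\log\log D)$. Since $2h+1\ge L/20$, it suffices to prove that

$$T\ge k(2h+1).\tag{12}$$

Suppose that (12) fails, and take $H$ from Lemma 10.

*The instances.* If $h\ge1$, a *reservoir* is a complete $(\Delta-1)$-ary tree of depth $2h$. Below each of its $D$ nodes of depth $h$ we fix one leaf, called a *terminal*. Distinct terminals are more than $2h$ apart.

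Form $G$ by replacing each node $u$ of $H$ with a reservoir $R_u$, with root $\rho_u$. Independently for each $u$, assign the edges of $H$ at $u$ to distinct terminals of $R_u$, uniformly at random. Each edge of $H$ becomes an edge of $G$ between its two terminals.

If $h=0$, take $G=H$ and $R_u=\{\rho_u\}=\{u\}$. In both cases $G$ is connected and has maximum degree at most $\Delta$. All reservoirs have the same number $N$ of nodes. Choose the identifiers and port numbers uniformly at random.

For $a\in\{0,1\}$, the input $x^a$ puts load $L$ on every node of every reservoir $R_u$ with $u\in V_a$, and load $0$ elsewhere.

*Equal views.* Let $u'$ be at distance $d\ge1$ from $u$ in $H$. A shortest path from $\rho_u$ to $R_{u'}$ uses at least $d$ edges of $H$. Before each of them it takes at least $2h$ steps inside a reservoir, so its length is at least $d(2h+1)$. As (12) fails, the view of $\rho_u$ lies within the reservoirs of the nodes at distance at most $k-1$ from $u$.

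Fix $u\in C$ and $v\in C'$. The isomorphism in Lemma 10.3 maps the neighbors of each such node bijectively, and it exchanges the sides $V_0$ and $V_1$. The terminal assignments, identifiers, and ports are uniform. Hence the view of $\rho_u$ under $x^1$ has the same distribution as the view of $\rho_v$ under $x^0$. The number of nodes is also the same in the two instances.

Let $Y$ denote the output load, truncated to $[0,L]$. Truncation changes nothing in a successful run. We conclude that there is a number $\mu$ with

$$\mathbb E_{x^1}\big[Y(\rho_u)\big]=\mu=\mathbb E_{x^0}\big[Y(\rho_v)\big]\qquad\text{for all }u\in C,\ v\in C'.\tag{13}$$

*Upper estimate of $\mu$.* Under $x^1$, the total load is at most $LN|C|/100$. In a successful run, the total is conserved and all loads are nonnegative. So the average load over $\bigcup_{u\in C}R_u$ is at most $L/100$.

Every node of $R_u$ is within distance $2h$ of $\rho_u$. By the last constraint in (1), the average of $y(\rho_u)$ over $u\in C$ is at most $L/100+2h$. Failed runs contribute at most $L/10$ to $\mu$. Thus

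$$\mu\le0.11\,L+2h.\tag{14}$$

*Lower estimate of $\mu$.* Under $x^0$, the total load is at least $LN|C|$. In a successful run, the reservoirs of the nodes outside $C$ hold at most $LN|C|/100$. So the average load over $\bigcup_{u\in C}R_u$ is at least $0.99L$.

If $v\in C'$ is the neighbor of $u\in C$, then every node of $R_u$ is within distance $6h+1$ of $\rho_v$. By Lemma 10.2, the average of $y(\rho_v)$ over $v\in C'$ is at least $0.99L-6h-1$. Since $Y\ge0$ in all runs,

$$\mu\ge0.9\,(0.99\,L-6h-1).\tag{15}$$

*Contradiction.* Equations (14) and (15) give $0.781\,L\le7.4\,h+0.9$. If $h=0$, this contradicts $L\ge2$. If $h\ge1$, then $h\le L/20$ gives $0.411\,L\le0.9$, which contradicts $L\ge20$. This proves (12). ∎

**Remark.** The proof uses the running time only to obtain (13). It therefore applies to any model in which the output distribution of a node is determined by $n$ and by its radius-$T$ neighborhood. This includes LOCAL algorithms with shared randomness or quantum communication.

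## VII. Conclusion

We determined the round complexity of fractional locally optimal load balancing. By Theorems 3 and 9, it is

$$\Theta\!\left(\frac{L^2\log\Delta}{\log(L\log\Delta)}\right)$$

for all $L\ge2$ and $\Delta\ge3$. By Theorems 7 and 9, the discrete problem has the same complexity, $\Theta(L^2/\log L)$, for every fixed $\Delta\ge3$. Thus the linear running time available on paths is already impossible at degree three.

The two bounds have the same structure. The task contains an approximate matching problem between regions at distance $\Theta(L)$, in an auxiliary graph of degree $\Delta^{\Theta(L)}$. That problem needs $\Theta\big(L\log\Delta/\log(L\log\Delta)\big)$ steps, each of which costs $\Theta(L)$ rounds. **BN** shows that all the finer scales together add only a constant factor.

Our algorithms use large messages, and the additive term for **BN–D** is exponential in $\Delta$. We make no optimality claim in either respect.

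## Appendix

**Proof of Lemma 10.** The construction follows the cluster trees of [8], [9], indexed here by words.

*Clusters.* A *word* is a sequence $(i_1,\dots,i_m)$ over $\{0,\dots,k\}$, with $0\le m\le k+1$, such that $i_{t+1}\ne i_t+1$ for all $t$. We want one nonempty cluster of nodes $C_\omega$ for each word $\omega$. Whenever $\omega i$ is a word, we require:

- each node of $C_\omega$ has $\beta^i$ neighbors in $C_{\omega i}$;
- each node of $C_{\omega i}$ has $\beta^{i+1}$ neighbors in $C_\omega$.

There are no other edges. An edge between $C_\omega$ and $C_{\omega i}$ is a *forward* edge of *class* $i$ at its end in $C_\omega$. It is a *backward* edge of class $i+1$ at its end in $C_{\omega i}$.

It follows that a node whose word has length at most $k$ has exactly $\beta^c$ edges of class $c$, for each $c\in\{0,\dots,k\}$. It has further edges, of class $k+1$, only if its last letter is $k$. All degrees are at most $\sum_{c=0}^{k+1}\beta^c\le2\beta^{k+1}$.

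*Existence.* Take $|C_\omega|=\beta^{2k+2-|\omega|}$. For each word $\omega i$, split $C_\omega$ into groups of size $\beta^{i+1}$ and $C_{\omega i}$ into equally many groups of size $\beta^i$. Pair up the groups, and join each pair completely.

To raise the girth, we use a standard covering graph. Given a graph with node set $W$ and edge set $E_W$, form a graph on $W\times\mathbb F_2^{E_W}$ by joining $(u,a)$ to $(v,a+\mathbf 1_e)$ for each edge $e=\{u,v\}$. Place $(u,a)$ in the cluster of $u$. The degree requirements are preserved.

A cycle in the new graph projects to a closed non-backtracking walk that uses every edge an even number of times. The edges of this walk contain a cycle, so the girth at least doubles. We repeat until the girth exceeds $2k+1$, and we let $H$ be a connected component. It meets every cluster and satisfies the same degree requirements.

Let $V_0$ and $V_1$ consist of the nodes with words of even and odd length, respectively. Put $C=C_\emptyset$ and $C'=C_{(0)}$. Part 2 holds by construction. Counting edges gives $|C_{\omega i}|=|C_\omega|/\beta$. So the number of nodes outside $C$ is at most

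$$|C|\sum_{m\ge1}\Big(\frac{k+1}{\beta}\Big)^m=\frac{|C|}{100},$$

which is Part 1.

*Isomorphic balls.* For $q\ge1$, the *$q$-tail* of a word is its suffix that begins at the first letter that is at least $q$. The tail is empty if there is no such letter.

Let $e$ be an edge at $u$, and let $e'$ be an edge at $u'$. Write $(u,e)\sim_q(u',e')$ if one of the following holds:

- (a) both words have an empty $q$-tail, and the classes of $e$ at $u$ and of $e'$ at $u'$ are either equal or both at most $q$;
- (b) the words have the same nonempty $q$-tail, and the two classes are equal.

Note that $\sim_q$ implies $\sim_{q+1}$.

*Claim.* Let $q\le k$, let $(u,e)\sim_q(u',e')$, and let both words have length at most $k$. Then the edges at $u$ other than $e$ can be paired with the edges at $u'$ other than $e'$ so that paired edges $f=\{u,v\}$ and $f'=\{u',v'\}$ satisfy $(v,f)\sim_{q+1}(v',f')$. If both $q$-tails are empty, such a pairing also exists when no edge is excluded.

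In case (a), all letters of both words are less than $q$. So any backward edges have class at most $q$, and neither node has an edge of class $k+1$.

Each of the two nodes has $\sum_{c\le q}\beta^c$ edges of class at most $q$. Such an edge leads to a node with an empty $(q+1)$-tail, and it has class at most $q+1$ there. Any pairing of these edges therefore satisfies (a) at level $q+1$.

For $q<c\le k$, each of the two nodes has $\beta^c$ edges of class $c$, all of them forward. They lead to nodes with $(q+1)$-tail $(c)$, and they have class $c+1$ there. Any pairing within class $c$ satisfies (b) at level $q+1$.

The excluded edges $e$ and $e'$ lie in corresponding groups, so the group sizes still agree after their removal.

In case (b), the two words have the same last letter. The nodes therefore have the same classes, with the same multiplicities and directions, and we pair edges within each class. Following paired edges either appends the same letter to both words or deletes their common last letter. The new words have equal $q$-tails, and the edges have equal classes at their new ends. So $\sim_q$ holds, and hence $\sim_{q+1}$ holds. This proves the Claim.

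Now take $u\in C$ and $v\in C'$. Their words, $\emptyset$ and $(0)$, have empty $1$-tails. By the girth bound, the balls of radius $k$ around $u$ and $v$ are trees.

We build an isomorphism level by level. At depth $d=0,\dots,k-1$, apply the Claim with $q=d+1$ to each pair of matched nodes, excluding the edges to their parents when $d\ge1$. The hypotheses hold because $q\le k$ and the words at depth $d$ have length at most $d+1\le k$. This matches all nodes up to depth $k$ and proves Part 3. ∎
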